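\documentclass[12pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks

\begin{document}
\title{On the $L^q$-dimensions of measures on \\ planar self-affine sets without bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute the $L^q$-dimensions of self-affine measures and of the K\"aenm\"aki measure on strongly separated planar self-affine sets defined by positive matrices. Falconer's formula holds for every $q>1$ under a non-clustering condition, and for the K\"aenm\"aki measure on a set of affinity dimension at most $1$ this condition is also necessary. For sets of Hueter-Lalley type this removes the bunching conditions, the restriction on $q$ and the restriction on the dimension from theorems of Fraser and Kempton. For algebraic systems it is enough that distinct words of equal length have distinct strong stable lines. For every irreducible system the formula holds when $q>1$ is close to $1$, but irreducibility does not give the whole range. The proof combines Shmerkin's inverse theorem with an induction on scales for fractional moments.
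\end{abstract}

\setlength{\parskip}{.3cm}\setlength{\parindent}{0cm}

\section{Introduction}

The Hausdorff dimension of a strongly separated self-affine set in the plane is now largely understood. Falconer \cite{F88} showed that the affinity dimension is the correct value for typical translations, and Hueter and Lalley \cite{HL} found an open class of explicit examples. B\'ar\'any, Hochman and Rapaport \cite{BHR} then proved the formula, together with its analogue for self-affine measures, under mild irreducibility assumptions.

Much less is known about $L^q$-dimensions. Falconer \cite{F99} proposed a value $d(q)$ and verified it for almost all translations when $1<q\leq 2$ and the maps are sufficiently contractive. He later reached all $q>1$ by perturbing the construction randomly at every stage \cite{F10}; see also \cite{BF}, and \cite{FW,Fr} for carpets. For individual irreducible systems the best result we know of is that of Fraser and Kempton \cite{FK}, who proved the formula under bunching conditions. For the K\"aenm\"aki measure these confine $q$ to a bounded interval, and the affinity dimension must be at most $1$. More recent work concerns the local dimension spectrum, under hypotheses on the projections \cite{BKK}, and the Hausdorff dimension of projections \cite{BKKo}.

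Here we keep the separation and positivity assumptions of \cite{FK} and dispense with bunching. We show that Falconer's formula can fail only if exponentially many words carry one line to almost exactly the same place. If the system is algebraic, two words must then share an invariant line. This obstruction does occur for irreducible systems, but it is harmless when $q$ is close to $1$. We also obtain the $L^q$-dimensions of the projections, and a bound on the slices, in every direction of a quadrant.

The proof runs as follows. Separation reduces the problem to the projections of the measure, and we study the worst rate of decay of their $L^q$-norms. If this rate is too slow, many cylinders project into one interval. Following Hochman \cite{H} and Shmerkin \cite{S}, one would like to show that these cylinders stay together at much finer scales. The difficulty is that they are projected in different directions, so that their sum is not a convolution. Our main estimate, Lemma \ref{keyestimate}, deals with this. It applies Shmerkin's inverse theorem on one short block of scales at a time, where the sum is a convolution up to a negligible error, and it accumulates the gains in a fractional moment.

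Several ideas come from elsewhere. Submultiplicativity of $L^q$-norms goes back to Peres and Solomyak \cite{PS}. The worst rate over a family of measures is the `worst case spectrum' of Shmerkin and Usuki \cite{SU}, whose framework includes projections of self-affine measures, although their main applications are to self-similar measures. Usuki \cite{U} adapted Shmerkin's method to M\"obius systems and found that shared fixed points cause a drop in $L^q$-dimension. Carpet subsystems were used to produce large slices of irreducible sets in \cite{BKY}, and our counterexample has the same mechanism.

\section{$L^q$-dimensions}

Let $\mu$ be a compactly supported Borel probability measure on $\R$ or $\R^2$. For $q\geq0$ put $M^q_r(\mu)=\sum_B\mu(B)^q$, where $B$ runs over the cubes of the $r$-mesh with positive measure. For $q\neq1$ the lower and upper $L^q$-dimensions are
\[
\underline D^q(\mu)=\liminf_{r\to0}\frac{\log M^q_r(\mu)}{(q-1)\log r},\qquad
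\overline D^q(\mu)=\limsup_{r\to0}\frac{\log M^q_r(\mu)}{(q-1)\log r}.
\]
At $q=1$ one uses the information dimensions, and a common value is written $D^q(\mu)$. Both functions are non-increasing in $q$, and at $q=0$ they are the box dimensions of the support.

Logarithms are to base $2$. We write $X\lesssim Y$ or $X=O(Y)$ for an inequality up to a constant factor depending only on the iterated function system, the measure and $q$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\subsection{Measures on self-affine sets}

Let $T_i(x)=A_ix+t_i$, $i\in\Lambda$, be an iterated function system (IFS) of invertible affine contractions of $\R^2$, with $2\leq|\Lambda|<\infty$ and attractor $F$. For a word $w=w_1\cdots w_n$ put $T_w=T_{w_1}\circ\cdots\circ T_{w_n}$. Let $A_w$ be its linear part and $\alpha_1(w)\geq\alpha_2(w)$ the singular values of $A_w$. Set
\[
\phi^s(w)=\begin{cases}\alpha_1(w)^s& 0\leq s\leq1,\\ \alpha_1(w)\alpha_2(w)^{s-1}&1<s\leq2.\end{cases}
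\]
The affinity dimension $d$ is the critical exponent of $\sum_w\phi^s(w)$, and $\overline{\dim}_{\rm B}F\leq d$ \cite{F88}. We shall always assume that the sets $T_iF$ are disjoint, which forces $d\leq2$.

For a probability measure $\mu$ on $F$ write $\mu[w]=\mu(T_wF)$. A positive function $\psi$ on words is \emph{quasi-multiplicative} if $\psi(uv)\asymp\psi(u)\psi(v)$, and $\mu$ is \emph{quasi-Bernoulli} if $w\mapsto\mu[w]$ is quasi-multiplicative. For such $\mu$ and $q>1$, Falconer's value is
\[
d(q)=\sup\Big\{s\in[0,2]:\sum_w\mu[w]^q\phi^s(w)^{1-q}<\infty\Big\}.
\]
Self-affine measures, for which $\mu[w]=p(w_1)\cdots p(w_n)$ with a positive probability vector $p$, are quasi-Bernoulli. When the matrices are positive there is also a quasi-Bernoulli measure with $\mu[w]\asymp\phi^d(w)$, the \emph{K\"aenm\"aki measure} \cite{K,BR}. It has $d(q)=d$ for all $q>1$.

For integers $m\geq0$, let $W_m$ be the set of words $w$ such that $\alpha_1(w)\leq2^{-m}$ and no proper prefix of $w$ has this property.

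\section{Our setting and main results}

Two assumptions are in force throughout.

(S) \textbf{Separation}: the sets $T_iF$, $i\in\Lambda$, are pairwise disjoint.

(P) \textbf{Positivity}: all entries of all the matrices $A_i$ are strictly positive.

Let $Q=\{(s,1-s):0\leq s\leq1\}$, which we identify with $[0,1]$. For $e\in Q$ define
\[
\pi_e(x)=\langle e,x\rangle,\qquad \lambda_w(e)=\|A_w^Te\|_1,\qquad e\cdot w=A_w^Te/\lambda_w(e)\in Q.
\]
Then $e\cdot(uv)=(e\cdot u)\cdot v$, and $T_w^{-1}$ maps lines with normal $e$ to lines with normal $e\cdot w$. In \cite{FK} the overlaps of this projective system are measured by
\[
\gamma=\sup_{e\in Q}\limsup_{n\to\infty}N_n(e)^{1/n},\qquad N_n(e)=|\{w\in\Lambda^n:e\in Q\cdot w\}|.
\]
Fraser and Kempton prove that $D^q(\mu)=d(q)$ for $q\geq2$ in two cases: for the K\"aenm\"aki measure if $d\leq1$ and $\gamma\alpha_1(i)^{qd}<\alpha_2(i)^{(q-1)d}$ for all $i$, and for self-affine measures if $\gamma p(i)^q<\alpha_2(i)^{(q-1)d(q)}$ for all $i$.

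We count far fewer overlaps. A set $U$ of words of equal length is a \emph{$\delta$-cluster in direction} $e\in Q$ if there is $x\in F$ such that
\[
|e\cdot u-e\cdot v|\leq\delta\quad\text{and}\quad|\pi_e(T_ux)-\pi_e(T_vx)|\leq\delta\qquad\text{for all }u,v\in U.
\]
Thus the maps $T_u$ carry one line through $x$ almost onto one line with normal $e$. Let $\Gamma_n(R)$ be the largest size of a $2^{-Rn}$-cluster of words of length at most $n$, and put
\[
\gamma_*=\lim_{R\to\infty}\liminf_{n\to\infty}\Gamma_n(R)^{1/n}.
\]

(N) \textbf{Non-clustering}: $\gamma_*=1$.

\begin{theo}\label{main}
Assume Separation, Positivity and Non-clustering, and let $\mu$ be any quasi-Bernoulli measure on $F$. Then for every $q>1$,
\begin{equation}\label{formula}
D^q(\mu)=d(q),\qquad D^q(\pi_e\mu)=\min\{1,d(q)\}\quad\text{for all }e\in Q.
\end{equation}
In particular, the K\"aenm\"aki measure has $D^q(\mu)=d$ for all $q\geq0$.

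Conversely, if Separation and Positivity hold, $d\leq1$, and Non-clustering fails, then the K\"aenm\"aki measure has $\underline D^q(\mu)<d$ for all large $q$.
\end{theo}

We show in Lemma \ref{gamma} that $\gamma_*\leq\gamma$. So (N) holds whenever $\gamma=1$, for example when the intervals $Q\cdot i$ are disjoint, as they are for Hueter and Lalley. In that case both results of \cite{FK} hold with no bunching condition, for all $q>1$ and all $d$.

For algebraic systems only exact coincidences matter. If $w$ is non-empty, $T_w$ preserves exactly one line with normal in $Q$, its \emph{strong stable line}. This line passes through the fixed point of $T_w$, and its normal is the Perron vector of $A_w^T$.

(DL) \textbf{Distinct lines}: distinct words of equal length have distinct strong stable lines.

(DD) \textbf{Distinct directions}: distinct words of equal length have non-parallel strong stable lines.

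Condition (N) implies (DL). Indeed, if $a$ and $b$ violate (DL), then $\{a,b\}^k$ is a $0$-cluster for every $k$, with $x$ the fixed point of $T_a$.

\begin{theo}\label{algebraic}
Assume Separation and Positivity, and that the matrices $A_i$ have algebraic entries. Suppose that either {\rm (DD)} holds, or the translations $t_i$ are algebraic and {\rm (DL)} holds. Then \eqref{formula} holds for every quasi-Bernoulli measure and every $q>1$.
\end{theo}

Consequently, for an algebraic IFS with $d\leq1$, the K\"aenm\"aki measure has $D^q(\mu)=d$ for all $q$ if and only if (DL) holds.

\begin{cor}\label{slices}
Assume Separation, Positivity, and either Non-clustering or the hypotheses of Theorem \ref{algebraic}. Then $\overline{\dim}_{\rm B}(F\cap\ell)\leq\max\{0,d-1\}$ for every line $\ell$ with normal in $Q$.
\end{cor}

Our last theorem allows clusters. It involves a weighted version of $\gamma$, namely
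\[
\zeta=\liminf_{n\to\infty}\frac{-1}{n}\log\sup_{e\in Q}\sum_{w\in W_n:\ e\in Q\cdot w}\mu[w].
\]

\begin{theo}\label{nearone}
Assume Separation and Positivity, and let $\mu$ be quasi-Bernoulli. Then \eqref{formula} holds for every $q>1$ such that
\[
(q-1)\min\{1,d(q)\}\leq q\zeta .
\]
If the matrices $A_i$ have no common eigenvector, then $\zeta>0$, so that \eqref{formula} holds for $1<q\leq1+\zeta$.
\end{theo}

When $\gamma>1$ and neither Theorem \ref{main} nor Theorem \ref{algebraic} applies, we do not claim that this range always contains the one given by bunching. The next proposition shows that the hypotheses of Theorem \ref{algebraic} hold for a dense set of systems, and that irreducibility cannot replace them.

\begin{prop}\label{examples}
{\rm (a)} Tuples of rational matrices satisfying {\rm (DD)} are dense among tuples of positive matrices.

{\rm (b)} There is an IFS satisfying Separation and Positivity, with no common eigenvector and with $d<1$, such that for each $q>1$ some self-affine measure has $\underline D^q(\mu)<d(q)$.
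\end{prop}

\begin{proof}
(a) This is a $p$-adic ping-pong argument. Let $\Lambda=\{1,\dots,N\}$, take a prime $p>N^2+1$, and put $v_i=(1,i)^T$ and $v_i^\perp=(-i,1)^T$. These give $2N$ distinct points of the projective line over $\mathbb F_p$. Tuples with $p$-integral rational entries and $A_i\equiv v_iv_i^T \pmod p$ are dense. Suppose that for such a tuple $e\cdot a=e\cdot b=e$ with $|a|=|b|\geq1$. Then $e$ is algebraic, and we reduce projective points modulo a prime above $p$. The matrix $A_i^T$ sends any point not reducing to $v_i^\perp$ to one reducing to $v_i$. Its inverse sends any point not reducing to $v_i$ to one reducing to $v_i^\perp$. If $e$ reduces to none of the $v_i^\perp$, the reduction of $e\cdot w$ therefore determines the last letter of $w$, and cancelling letters one at a time gives $a=b$. Otherwise $e$ reduces to none of the $v_i$, and the same argument applies to the inverses.

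(b) Take
\[
A_1=A_2=\frac1{10}\begin{pmatrix}2&1\\1&2\end{pmatrix},\quad A_3=\frac1{10}\begin{pmatrix}1&1\\1&2\end{pmatrix},\quad t_1=0,\quad t_2=(1,-1),\quad t_3=(1,1).
\]
The norms are at most $0.3$, so $d<1$, and the ball $B(0,2.1)$ is mapped to three disjoint subsets of itself. There is no common eigenvector. Use the weights $(p,p,1-2p)$.

The maps $T_1,T_2$ preserve the line with direction $(1,-1)$ through $0$, contracting by $0.1$ along it and by $0.3$ across it. Hence for each $w\in\{1,2\}^j$, the union of the sets $T_{wu}F$ over $u\in\{1,2\}^j$ has diameter $O(10^{-j})$ and mass $(2p^2)^j$. So $M^q_r(\mu)\gtrsim 2^j(2p^2)^{jq}$ for $r=10^{-j}$. The resulting upper bound for $\underline D^q(\mu)$ tends to $\log2/\log10<1/2$ as $p\to1/2$.

On the other hand, applying the matrices to $(1,1)$ shows that $\alpha_1(w)$ is at least the product of a factor $0.3$ for each letter $1$ or $2$ and a factor $0.2$ for each letter $3$. Thus $d(q)\geq1/2$ once $2p^q(0.3)^{(1-q)/2}+(1-2p)^q(0.2)^{(1-q)/2}<1$. This holds for $p$ near $1/2$, because $2\sqrt{0.3}>1$.
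\end{proof}

\section{Proofs}

Fix a quasi-Bernoulli measure $\mu$ and $q>1$. We move a fixed point of one of the maps to the origin and rescale by a rational number, so that $0\in F\subset B(0,1/4)$. Write $x_w=T_w(0)\in T_wF$.

\subsection{Reduction to projections}\label{reduction}

By (P), the four entries of $A_w$ are comparable with one another for every non-empty $w$. Hence
\begin{equation}\label{basic}
\begin{gathered}
\pi_eT_w=\lambda_w(e)\pi_{e\cdot w}+\pi_e(x_w),\qquad\lambda_w(e)\asymp\alpha_1(w),\\
|e\cdot w-e'\cdot w|=\frac{|\det A_w|}{\lambda_w(e)\lambda_w(e')}|e-e'|\asymp\frac{\alpha_2(w)}{\alpha_1(w)}|e-e'|.
\end{gathered}
\end{equation}
The functions $\alpha_1$, $\alpha_2$ and $\phi^s$ are quasi-multiplicative. The ratio $\alpha_2(w)/\alpha_1(w)$ decays exponentially in $|w|$, since positive matrices contract the Hilbert metric. For $w\in W_m$ we have $\alpha_1(w)\asymp2^{-m}$, and we fix an integer $L$ such that $m/L\leq|w|\leq Lm$ and $\alpha_2(w)\geq2^{-Lm}$ for all such $w$. By (S), if neither of $u,v$ is a prefix of the other and $w$ is their longest common prefix, then
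\begin{equation}\label{sep}
\operatorname{dist}(T_uF,T_vF)\gtrsim\alpha_2(w).
\end{equation}
The quasi-Bernoulli property gives $\mu|_{T_wF}\asymp\mu[w]\,T_w\mu$ as measures.

A \emph{cut set} is a finite set of words containing exactly one prefix of each infinite sequence. If $\psi$ is quasi-multiplicative, Fekete's lemma gives a number $P$, its pressure, with $\sum_{|w|=n}\psi(w)\asymp2^{Pn}$. Splitting words of a large length at a cut set $W$ then gives
\begin{equation}\label{cut}
\sum_{w\in W}\psi(w)2^{-P|w|}\asymp1,
\end{equation}
with constants depending on $\psi$ but not on $W$. Let $\tau$ be the number for which $\mu[w]^q\alpha_1(w)^{-\tau}$ has pressure zero. Then
\begin{equation}\label{tau}
\sum_{w\in W_m}\mu[w]^q\asymp2^{-\tau m},\qquad\min\{q-1,\tau\}=(q-1)\min\{1,d(q)\}.
\end{equation}

Let $\D_m$ be the set of half-open dyadic intervals of length $2^{-m}$. For a finite measure $\nu$ on $\R$ put $\|\nu\|_m^q=\sum_{I\in\D_m}\nu(I)^q$. The quantity $\|\nu\|_m$ is monotone in $\nu$ and obeys Minkowski's inequality. It changes by a bounded factor if $\nu$ is translated, or rescaled by a factor $\asymp1$, or if its mass is moved by distances $O(2^{-m})$. Define
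\[
S_m(e)=\|\pi_e\mu\|_m^q,\qquad S_m=\sup_{e\in Q}S_m(e).
\]
For $U\subset W_n$, let $\mu_U$ be the restriction of $\mu$ to $\bigcup_{u\in U}T_uF$ and let $\mu(U)$ be its mass. Given $e$ and $I\in\D_n$, put $U_I=\{u\in U:\pi_e(x_u)\in I\}$. The measures $\pi_e\mu_{U_I}$ have supports of bounded overlap, so \eqref{basic} and Minkowski's inequality give
\begin{equation}\label{split}
\|\pi_e\mu_U\|_{n+k}^q\lesssim\sum_I\|\pi_e\mu_{U_I}\|^q_{n+k}\lesssim\sum_I\mu(U_I)^q\,\max_{u\in U}S_k(e\cdot u).
\end{equation}
Also $\sum_I\mu(U_I)^q\lesssim S_n(e)$. In particular, for a constant $C_1$,
\begin{equation}\label{submult}
S_{n+k}(e)\leq C_1S_n(e)\max_{u\in W_n}S_k(e\cdot u).
\end{equation}
So $S_{n+k}\leq C_1S_nS_k$, and there is a number $\beta$ with
\[
S_m=2^{-\beta m+o(m)}.
\]
For every $e$ we have $S_m(e)\gtrsim2^{-(q-1)m}$ by H\"older's inequality, and $S_m(e)\gtrsim2^{-\tau m}$ by \eqref{tau}. Hence $\beta\leq\min\{q-1,\tau\}$.

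\begin{lemma}\label{reduce}
If $\beta=\min\{q-1,\tau\}$, then \eqref{formula} holds at $q$.
\end{lemma}

\begin{proof}
The claim about projections follows from the bounds just given and \eqref{tau}. Let $V_r$ be the cut set at which $\alpha_2$ first drops to $r$ or below, and put $\psi_s(w)=\mu[w]^q\phi^s(w)^{1-q}$. For $w\in V_r$ we have $\alpha_2(w)\asymp r$, and so
\begin{equation}\label{identity}
\mu[w]^q\,(r/\alpha_1(w))^{(q-1)\min\{1,s\}}\asymp r^{(q-1)s}\psi_s(w).
\end{equation}
Let $s<d(q)$ and $\eps>0$. By \eqref{sep}, each $r$-mesh square meets boundedly many of the sets $T_wF$ with $w\in V_r$. Merging squares into columns can only increase the sum of $q$th powers, so the $w$th piece contributes $O(\mu[w]^qS_j)$, where $2^{-j}\asymp r/\alpha_1(w)$. Since $\beta\geq(q-1)\min\{1,s\}$, \eqref{identity} gives
\[
M^q_r(\mu)\leq C_{s,\eps}\,r^{(q-1)s-\eps}\sum_w\psi_s(w).
\]
The series converges, so $\underline D^q(\mu)\geq d(q)$.

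The upper bound is Falconer's \cite{F99}, and we recall the proof. If $d(q)<s\leq2$, then $\psi_s$ has non-negative pressure, so by \eqref{cut} its sums over cut sets are bounded below. If $s>1$, cover each $T_wF$, $w\in V_r$, by $O(\alpha_1(w)/r)$ squares, and use H\"older's inequality and \eqref{identity}. If $s\leq1$, cover each $T_wF$, $w\in W_m$, by $O(1)$ squares, where $2^{-m}\asymp r$. In both cases $M_r^q(\mu)\geq c_sr^{(q-1)s}$ with $c_s>0$.
\end{proof}

\subsection{A dimension drop produces clusters}

Choose $c_0>0$ with $|A_w^Te|\geq c_02^{-j}$ for all $j$, $w\in W_j$ and $e\in Q$. A \emph{weighted family} is a finite family of affine functions $f_u(x)=\langle\xi_u,x\rangle+b_u$ with weights $\theta(u)\geq0$ of total mass at most $1$. We require that $\xi_u$ has non-negative coordinates, $c_0\leq|\xi_u|\leq1$, and $0\leq b_u\leq1$. For a word $w$ and an interval $J$ put
\[
\theta_w(J)=\theta\{u:f_u(x_w)\in J\}.
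\]
The measure $\theta\mu=\sum_u\theta(u)f_u\mu$ then satisfies
\begin{equation}\label{discrete}
\|\theta\mu\|_k^q\asymp\sum_{J\in\D_k}\Big(\sum_{w\in W_k}\mu[w]\theta_w(J)\Big)^q,
\end{equation}
and Minkowski's inequality bounds this by $O(S_k)$. Our main estimate says that little is lost if the small values of $\theta_w(J)$ are magnified.

\begin{lemma}\label{keyestimate}
Suppose $\beta<q-1$ and $0<\sigma<1$. There are $\eta\in(0,1)$ and $C_\sigma$ such that, for every weighted family and every $k$,
\[
Z_k:=\sum_{J\in\D_k}\Big(\sum_{w\in W_k}\mu[w]\,\theta_w(J)^{1-\eta}\Big)^q\leq C_\sigma2^{-(\beta-\eta\sigma)k}.
\]
\end{lemma}

We prove this in Section \ref{technical}, and first draw its consequences. Call $e\in Q$ \emph{$(m,\eps)$-extremal} if $S_m(e)\geq2^{-(\beta+\eps)m}$.

\begin{prop}\label{clusters}
Suppose $\beta<\min\{q-1,\tau\}$. There is $\kappa>0$ such that, for each large integer $R$, there is $\eps_R>0$ with the following property. Let $0<\eps\leq\eps_R$, let $m$ be large in terms of $R$ and $\eps$, and put $n=\lfloor m/R\rfloor$ and $k=m-n$. If $e$ is $(m,\eps)$-extremal, then $W_n$ contains a $2^{-m/2}$-cluster $U$ in direction $e$ such that:
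\begin{enumerate}
\item $|U|\geq2^{\kappa n}$, and the words in $U$ are rearrangements of one another;
\item $S_k(e\cdot u)\geq2^{-\beta k-2\eps m}$ for all $u\in U$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $g=\tau-\beta$, $\kappa=g/(4q)$ and $\sigma=\kappa/(16R)$. Take $\eta$ from Lemma \ref{keyestimate} and set $\eps_R=\min\{g/(10R),\eta\sigma/5\}$. All $o(m)$ terms below are uniform in $e$.

\emph{Choosing a weighted family.} For $I\in\D_n$, let $p_I$ be the total mass of the words $u\in W_n$ with $\pi_e(x_u)\in I$. Discard such a word if $\mu[u]>2^{-2\kappa n}p_I$. At most $2^{2\kappa n}$ words are discarded for each $I$. By \eqref{split}, H\"older's inequality and \eqref{tau}, the discarded words $U'$ satisfy
\[
\|\pi_e\mu_{U'}\|_m^q\lesssim2^{2\kappa(q-1)n}2^{-\tau n}S_k\leq2^{-\beta m-gn/2+o(m)}.
\]
Discard also the words violating conclusion 2, for which \eqref{split} gives the bound $2^{-\beta m-2\eps m+o(m)}$. Both bounds are negligible compared with $S_m(e)$.

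For each $I$, give the remaining words the weights $\theta_I(u)=\mu[u]/p_I$ and the functions $f_u=2^n(\pi_eT_u-\inf I)$. These are weighted families, and the first inequality in \eqref{split} gives
\[
2^{-(\beta+\eps)m}\lesssim\sum_Ip_I^q\|\theta_I\mu\|_k^q .
\]
As $\sum_Ip_I^q\lesssim S_n$, some $\theta=\theta_I$ satisfies
\begin{equation}\label{large}
\|\theta\mu\|_k^q\geq2^{-\beta k-2\eps m}.
\end{equation}
Each of its weights is at most $2^{-2\kappa n}$.

\emph{Finding two points.} Put $a=2^{-2\sigma k}\geq2^{-\kappa n/4}$, and call $w\in W_k$ \emph{heavy for} $J\in\D_k$ if $\theta_w(J)\geq a$. If we keep only the other terms on the right of \eqref{discrete}, the result is at most
\[
a^{q\eta}Z_k\leq C_\sigma2^{-\beta k-\eta\sigma k},
\]
which is negligible compared with \eqref{large}. So the heavy terms alone contribute $\gtrsim2^{-\beta k-2\eps m}$.

Write $G_{w,J}=\{u:f_u(x_w)\in J\}$. We claim that for some $J$ there are heavy words $w,w'$ with different prefixes in $W_n$ such that
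\begin{equation}\label{pair}
\theta(G_{w,J}\cap G_{w',J})\geq a^2/2.
\end{equation}
Suppose not. Take $r$ words that are heavy for $J$ and have distinct prefixes in $W_n$, and let $X\geq ra$ be the sum of their values $\theta_w(J)$. The Cauchy-Schwarz inequality, applied to the sum of the indicator functions of the sets $G_{w,J}$, gives $X^2\leq X+r^2a^2/2\leq X+X^2/2$. Hence $r\leq2/a$. So for each $J$ the heavy words have at most $2/a$ prefixes $v\in W_n$. By H\"older's and Minkowski's inequalities, the heavy terms contribute at most a constant times
\[
a^{1-q}\sum_{v\in W_n}\max_u\|f_u(\mu|_{T_vF})\|_k^q\lesssim a^{1-q}2^{-\tau n}S_{k-n}\leq2^{-\beta k-gn/2+o(m)}.
\]
This is again negligible, which proves the claim.

\emph{The cluster.} By \eqref{pair}, the set $G_{w,J}\cap G_{w',J}$ has at least $2^{3\kappa n/2}/2$ elements. The words of $W_n$ fall into polynomially many rearrangement classes, so this set has a subset $U$ satisfying conclusion 1. For $u,v\in U$ we have $|\pi_e(T_ux_w)-\pi_e(T_vx_w)|\leq2^{-m}$.

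Put $z=x_w-x_{w'}$, so that $|z|\gtrsim2^{-Ln}$ by \eqref{sep}. The affine function $e'\mapsto\pi_{e'}(z)$ has maximum modulus $\asymp|z|$ on $Q$, and it is $O(2^{-k})$ at both $e\cdot u$ and $e\cdot v$. Therefore $|e\cdot u-e\cdot v|\lesssim2^{Ln-k}$. This is less than $2^{-m/2}$ for large $m$ when $R\geq4(L+1)$.
\end{proof}

\subsection{Non-clustering systems}

\begin{proof}[Proof of Theorem \ref{main}, first part]
Suppose $\beta<\min\{q-1,\tau\}$. For each $\eps>0$, extremal directions exist for all large $m$. Proposition \ref{clusters} with $m=Rn$ gives, for all large $n$, a $2^{-Rn/2}$-cluster of at least $2^{\kappa n}$ words of length at most $Ln$. Since $\kappa$ does not depend on $R$, we get $\gamma_*\geq2^{\kappa/L}>1$, contrary to (N). So Lemma \ref{reduce} applies. For the K\"aenm\"aki measure, the range $0\leq q\leq1$ follows from monotonicity and $\overline D^0(\mu)\leq d$.
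\end{proof}

\begin{lemma}\label{gamma}
We have $\gamma_*\leq\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma'>\gamma$. The sets $\{e:N_j(e)<\gamma'^{\,j}\}$, $j\geq1$, are open and cover $Q$, so finitely many of them suffice. Since $N_n(e)\leq N_j(e)\max_QN_{n-j}$, induction gives $\max_QN_n\leq C\gamma'^{\,n}$ for some $C$. In a $2^{-Rn}$-cluster of words of length at most $n$, the points $e\cdot u$ lie in an interval of length at most $2^{-Rn}$. For large $R$ each interval $Q\cdot u$ is longer than this, by \eqref{basic}, and so contains one of the two endpoints. Hence $\Gamma_n(R)\leq2C\gamma'^{\,n}$.
\end{proof}

For the converse we use the following fact. If $y,y'\in T_wF$ and $e\in Q$, then
\begin{equation}\label{across}
|\pi_e(y-y')|\leq\alpha_2(w)\quad\Longrightarrow\quad|y-y'|\lesssim\alpha_2(w).
\end{equation}
Indeed, write $y-y'=A_wz$ with $|z|\leq1$. By \eqref{basic}, $|\pi_{e\cdot w}(z)|\lesssim\alpha_2(w)/\alpha_1(w)$, and the same bound follows with any $e'\in Q$ in place of $e$. Now take $e'$ to be each coordinate vector.

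\begin{proof}[Proof of Theorem \ref{main}, converse]
Let $\mu$ be the K\"aenm\"aki measure, with $d\leq1$ and $\gamma_*>1$. Fix $R$ with $2^{-R}\leq\min_i\alpha_2(i)$. For some $\kappa>0$ and all large $n$ there is a $2^{-Rn}$-cluster $U\subset\Lambda^k$, $k\leq n$, with $|U|\geq2^{\kappa n}$. Let $x\in F$ be the associated point.

Since $\alpha_1(wv)\geq\alpha_1(w)\alpha_2(v)$, there is $c>0$ such that $\alpha_1(wv)\geq\alpha_2(w)$ whenever $|w|$ is large and $|v|\leq c|w|$. Put
\[
k_0=\Big\lfloor\frac{\kappa n}{2\log|\Lambda|}\Big\rfloor,\qquad k_{i+1}=\min\{k,\lfloor(1+c)k_i\rfloor\}.
\]
This sequence reaches $k$ within $h$ steps, where $h$ is independent of $n$. So for some $i$, some $w\in\Lambda^{k_i}$ has at least $2^{\kappa n/(2h)}$ extensions of length $k_{i+1}$ that are prefixes of words in $U$. Put $r=\alpha_2(w)\geq2^{-Rn}$.

For each of these extensions, choose $u\in U$ beginning with it. Continue the extension along the coding of $T_ux$ until $\alpha_1\leq r$ for the first time. This produces disjoint cylinders of diameter $O(r)$ and mass $\asymp r^d$. By \eqref{across} they all lie in one ball of radius $O(r)$. That ball has mass $\gtrsim r^{d-\eps}$, where $\eps=\kappa/(2hR)$. As $r\to0$ with $n$, we obtain $\underline D^q(\mu)\leq q(d-\eps)/(q-1)$, which is less than $d$ for $q>d/\eps$.
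\end{proof}

\begin{proof}[Proof of Corollary \ref{slices}]
Let $\mu$ be the K\"aenm\"aki measure, let $e$ be the normal of $\ell$, and fix $\eps>0$. By \eqref{formula} with $q$ large, every interval of length $\rho\leq1$ has $\pi_e\mu$-measure at most $C_\eps\rho^{\min\{1,d\}-\eps}$. Consider the words $w$ in the cut set $V_r$ for which $T_wF$ meets $\ell$. By \eqref{across}, each $T_wF\cap\ell$ has diameter $O(r)$. The words with $\alpha_1(w)\asymp\rho$ have $\mu[w]\asymp\rho^{\min\{1,d\}}r^{\max\{0,d-1\}}$, and their cylinders lie within $O(\rho)$ of $\ell$. So there are $O(C_\eps r^{-\max\{0,d-1\}-\eps})$ of them. Now sum over the $O(\log(1/r))$ dyadic values of $\rho$.
\end{proof}

\subsection{The case: $q$ close to $1$}

Two words of a cluster are enough to locate its direction.

\begin{lemma}\label{few}
Suppose $\beta<\min\{q-1,\tau\}$. There is a constant $C$ such that, for $R$ large and $m$ large in terms of $R$, the $(m,\eps_R)$-extremal directions are covered by $2^{Cm/R}$ intervals of length $2^{-m/10}$.
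\end{lemma}

\begin{proof}
Let $e=(s,1-s)$ be such a direction. Put $\delta=2^{-m/2}$ and take distinct $u,v$ in the cluster given by Proposition \ref{clusters}. There are $2^{O(n)}$ possible pairs, so it suffices to confine $s$ to two short intervals determined by $u$ and $v$. The expression
\[
\Delta(s)=\det(A_u^Te,A_v^Te)
\]
is a polynomial in $s$ of degree at most $2$, and at our value of $s$ we have $|\Delta(s)|\leq\delta$. If some coefficient of $\Delta$ has modulus greater than $\delta^{1/2}$, this confines $s$ to at most two intervals of length $O(\delta^{1/4})$.

Otherwise put $B=(A_v^T)^{-1}A_u^T$. Then $\Delta(s)=\det A_v\cdot\det(Be,e)$, so $B$ is within $2^{O(n)}\delta^{1/2}$ of a scalar matrix. Since $u$ is a rearrangement of $v$, we have $\det B=1$, and we may take the scalar to be $\pm1$. Positivity gives $\|A_u+A_v\|\gtrsim2^{-n}$, which excludes $-1$ when $R$ is large. Hence $\|A_u-A_v\|\leq2^{O(n)}\delta^{1/2}$, and the second condition in the definition of a cluster gives
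\[
|\pi_e(x_u-x_v)|\leq2^{O(n)}\delta^{1/2}.
\]
By \eqref{sep}, $|x_u-x_v|\geq2^{-O(n)}$. So $s$ lies in an interval of length $2^{O(n)}\delta^{1/2}$. For large $R$ all these lengths are below $2^{-m/10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nearone}]
By Lemma \ref{reduce} and \eqref{tau}, it suffices to show that $\beta<\min\{q-1,\tau\}$ implies $\beta\geq q\zeta$. Fix an integer $K$ such that $Q\cdot u$ has length greater than $2^{-Kn}$ for all large $n$ and all $u\in W_n$. Put $m=10Kn$ and choose $e$ with $S_{n+m}(e)\geq S_{n+m}/2$. Let $U$ be the set of $u\in W_n$ for which $e\cdot u$ is $(m,\eps_R)$-extremal. By \eqref{split}, the other words contribute $O(S_n2^{-(\beta+\eps_R)m})$, which is negligible. Hence $S_{n+m}\lesssim\mu(U)^qS_m$.

For $u\in U$, the interval $Q\cdot u$ meets one of the intervals of Lemma \ref{few}. Being longer, it contains an endpoint of that interval. So $\mu(U)\leq2^{Cm/R-\zeta n+o(n)}$, and therefore $\beta\geq q\zeta-10qCK/R$. Let $R\to\infty$.

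Now suppose there is no common eigenvector. Then two of the matrices $A_i^T$ have different Perron vectors. Taking high powers gives words $a,b$ of a common length $k$ such that $Q\cdot a$ and $Q\cdot b$ are disjoint. Fix $e$ and $l$. Let $y_j$ be the total mass of the words of length $l$ whose suffix $v$ of length $jk$ satisfies $e\in Q\cdot v$. For each such $v$, at least one of $av,bv$ fails this condition. If $(j+1)k\leq l$, the words of length $l$ ending in $av$ have total mass $\gtrsim\mu[v]$, and likewise for $bv$. Those ending in $v$ have total mass $\lesssim\mu[v]$. Hence $y_{j+1}\leq(1-c)y_j$ for a constant $c>0$. The words $w\in\Lambda^l$ with $e\in Q\cdot w$ thus have mass at most $(1-c)^{\lfloor l/k\rfloor}$. Summing over $l\geq n/L$ shows that $\zeta>0$.
\end{proof}

\subsection{Algebraic systems}

We now prove Theorem \ref{algebraic}. Assume for a contradiction that $\beta<\min\{q-1,\tau\}$. We call the case of algebraic translations satisfying (DL) the \emph{second case}. Let $\mathbb K$ be the number field generated by the matrix entries and, in the second case, the translations.

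We use standard facts about the absolute logarithmic Weil height \cite[Chapter 1]{BG}. There are finitely many algebraic numbers of bounded degree and height (Northcott). A non-zero algebraic number of degree $D$ and height $H$ has modulus at least $2^{-DH}$ (Liouville). Estimating matrix products at each place shows that the entries of $A_w$, and in the second case those of $x_w$, have height $O(|w|)$.

For $H\geq1$, let $E_H$ be the finite set of complex numbers of degree at most $2$ over $\mathbb K$ and height at most $H$. Distinct points of $E_H$ are at least $2^{-O(H)}$ apart. If $e\in E_H\cap Q$, then $e\cdot w\in E_{O(H+|w|)}$. We fix $R$ so large that distinct points of each set $E_{O(m/R)}$ occurring below are more than $2^{-m/40}$ apart for large $m$. This is possible because the implied constants do not depend on $R$. Put $\eps_0=\eps_R$.

\emph{Step 1: directions that are extremal at all scales.} Return to the proof of Lemma \ref{few}. If $\Delta$ is not the zero polynomial, its leading coefficient has modulus at least $2^{-O(n)}$, so $s$ is within $2^{O(n)}\delta^{1/2}$ of a root. If $\Delta$ is the zero polynomial, then $B$ is a scalar matrix of determinant $1$, so $A_u=A_v$. This contradicts (DD). In the second case it puts $s$ within $2^{O(n)}\delta$ of the root of the affine function $s\mapsto\pi_e(x_u-x_v)$. So there are constants $C$ and $m_0$ such that, for $m\geq m_0$, each $(m,\eps_0)$-extremal direction is within $2^{-m/10}$ of $E_{Cm/R}$. We take $m_0$ large, and in particular so that $C_12^{-\eps_0m_0/2}\leq1$.

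Call $e$ \emph{$m$-persistent} if it is $(j,\eps_0)$-extremal for all $m_0\leq j\leq m$. The approximations to such an $e$ at scales $j$ and $j+1$ are within $2^{1-j/10}$ of each other, so they coincide. Hence for $m\geq m_0$, every $m$-persistent direction is within $2^{-m/10}$ of the fixed finite set $E=E_{Cm_0/R}$. Let
\[
E^*=\Big\{e\in E\cap Q:\limsup_{m\to\infty}\tfrac1m\log S_m(e)=-\beta\Big\}.
\]

\emph{Step 2: reaching $E^*$.} Suppose that directions $e_m$ satisfy $S_m(e_m)=2^{-\beta m+o(m)}$ along a sequence of values of $m$. We claim that along a subsequence there are words $w_m$ with $|w_m|=o(m)$, and a point $e^*\in E^*$, such that
\[
|e_m\cdot w_m-e^*|\leq2^{-m/11}.
\]
The argument is a version of Pliss's lemma. Put $G(e,m)=2^{(\beta+\eps_0/2)m}S_m(e)$. If $e$ is not $(j,\eps_0)$-extremal for some $j\in[m_0,m]$, then \eqref{submult} gives $w\in W_j$ with $G(e\cdot w,m-j)\geq G(e,m)$. Starting from $(e_m,m)$, repeat this for as long as possible. We arrive at a pair $(e',m')$, where $e'=e_m\cdot w_m$ is $m'$-persistent, $|w_m|\leq L(m-m')$, and
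\[
2^{\eps_0m/2+o(m)}\leq G(e',m')\leq2^{\eps_0m'/2+o(m)}.
\]
Hence $m'=m-o(m)$ and $S_{m'}(e')=2^{-\beta m'+o(m)}$. By Step 1, along a subsequence $e'$ is within $2^{-m'/10}$ of one point $e^*\in E$, which lies in $Q$ because $Q$ is closed. With $j=\lfloor m'/10\rfloor$, \eqref{submult} gives
\[
S_j(e^*)\asymp S_j(e')\gtrsim S_{m'}(e')/S_{m'-j}=2^{-\beta j+o(j)}.
\]
So $e^*\in E^*$, proving the claim. Choosing $e_m$ with $S_m(e_m)\geq S_m/2$ shows that $E^*$ is non-empty.

\emph{Step 3: exact coincidences.} Let $e\in E^*$. Apply Proposition \ref{clusters} along a sequence of values of $m$ with $\eps\to0$. This gives clusters $U\subset W_n$ in direction $e$ with $S_k(e\cdot u)=2^{-\beta k+o(k)}$ for $u\in U$. The points $e\cdot u$ lie in $E_{O(n)}$ and are within $2^{-m/2}$ of one another, so they are all equal.

We claim that $\lambda_u(e)$ takes only polynomially many values on $U$, as a function of $n$. For $u,v\in U$, the ratio $\lambda_u(e)/\lambda_v(e)\in\mathbb K(e)$ is an eigenvalue of $(A_v^T)^{-1}A_u^T$. Bounding the norms of this matrix and its inverse, we see that the logarithm of the absolute value of the ratio is $O(n)$ at each place of $\mathbb K(e)$, and is zero outside a fixed finite set of places. With $v$ fixed, the vectors of these logarithms lie in polynomially many unit cubes. Two words in the same cube give a ratio of bounded height, so the claim follows from Northcott's theorem.

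As $|U|\geq2^{\kappa n}$, there are distinct $u,v\in U$ with $A_u^Te=A_v^Te$. In the second case $\pi_e(x_u-x_v)$ has height $O(n)$ and modulus at most $2^{-m/2}$. It therefore vanishes, and $\pi_eT_u=\pi_eT_v$.

Now apply Step 2 to $e\cdot u$ at scale $k\geq m/2$. It gives a word $w$ of length $o(m)$ with $e\cdot uw$ within $2^{-m/22}$ of some $e^*\in E^*$. Both points lie in $E_{O(n)}$, so they are equal. Thus for each $e\in E^*$ there are distinct words $a=uw$ and $b=vw$ of equal length with
\[
e\cdot a=e\cdot b=e^*\in E^*,\qquad\text{and in the second case}\quad\pi_eT_a=\pi_eT_b.
\]

\emph{Step 4: closing a loop.} The map $e\mapsto e^*$ on the finite set $E^*$ has a periodic point $e$. Let $(a_1,b_1),\dots,(a_l,b_l)$ be the pairs of words along its orbit, and put $a=a_1a_2\cdots a_l$ and $b=b_1a_2\cdots a_l$. These are distinct words of equal length with $e\cdot a=e\cdot b=e$, so (DD) fails. In the second case, moreover, $\pi_eT_a=\pi_eT_b=\lambda\pi_e+c$ for some $0<\lambda<1$ and $c\in\R$. Both maps then preserve the line $\{\pi_e=c/(1-\lambda)\}$, so (DL) fails. This contradiction and Lemma \ref{reduce} prove Theorem \ref{algebraic}. \qed

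\subsubsection{Why do we need algebraic entries?}

One would like (DL) to imply \eqref{formula} for arbitrary real entries. We have not proved this. Liouville's inequality is our only way of passing from very small distances to exact coincidences. When the matrices share a strong stable direction, with normal $e$, the projection $\pi_e\mu$ of a self-affine measure is self-similar, and (DL) says that it has no exact overlaps. So the general statement would contain an $L^q$ version of the exact overlaps conjecture. The Hausdorff dimension version was settled recently by OpenAI \cite{O} and by Kittle and Kogler \cite{KK}. We do not know whether those methods extend to $q>1$ and to projective actions.

\subsection{Proof of Lemma \ref{keyestimate}}\label{technical}

We use the following part of Shmerkin's inverse theorem. Here $\|\cdot\|_q$ is the $\ell^q$-norm on the finite group $2^{-M}\Z/\Z$, where $M=lD$. A subset of this group is \emph{uniform with branching numbers} $R_0,\dots,R_{l-1}$ if each interval of $\D_{iD}$ that meets it contains exactly $R_i$ intervals of $\D_{(i+1)D}$ that meet it.

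\begin{theo}[{\cite[Theorem 2.1]{S}}]\label{inverse}
Given $q>1$, $\delta>0$ and $D_0$, there are an integer $D\geq D_0$ and $\eps_1>0$ such that the following holds for all large $l$, with $M=lD$. Let $\nu,\rho$ be probability measures on $2^{-M}\Z/\Z$ with $\|\nu*\rho\|_q\geq2^{-\eps_1M}\|\nu\|_q$. After translating $\nu$ and $\rho$, there are uniform sets $X\subset\operatorname{supp}\nu$ and $Y\subset\operatorname{supp}\rho$, with branching numbers $R_i$ and $R_i'$ respectively, such that:
\begin{enumerate}
\item $\|\nu|_X\|_q\geq2^{-\delta M}\|\nu\|_q$, and $\nu(x)\leq2\nu(x')$ for all $x,x'\in X$;
\item $\rho(Y)\geq2^{-\delta M}$;
\item for each $i$, either $R_i'=1$ or $R_i\geq2^{(1-\delta)D}$.
\end{enumerate}
\end{theo}

For the rest of this section $\beta<q-1$. We let $\xi$ denote any vector with non-negative coordinates and $c_0^2\leq|\xi|\leq1$, and $\xi\mu$ the image of $\mu$ under $x\mapsto\langle\xi,x\rangle$. The next lemma is the counterpart of \cite[Theorem 5.1]{S}; compare \cite{SU}.

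\begin{lemma}\label{flatten}
For each $0<\sigma<1$ there is $\eps>0$ such that, for arbitrarily large $M$,
\[
\|\rho*\xi\mu\|_M^q\leq2^{-(\beta+\eps)M}
\]
for every $\xi$ and every measure $\rho$ on $2^{-M}\Z\cap[0,1)$ with mass at most $1$ and atoms at most $2^{-\sigma M}$.
\end{lemma}

\begin{proof}
Adding mass without breaking the bound on the atoms, we may assume that $\rho$ is a probability measure. Let $\hat\nu$ be $\xi\mu$ reduced modulo $1$, and put $\nu(z)=\hat\nu[z,z+2^{-M})$ for $z\in2^{-M}\Z/\Z$. Then
\[
\|\rho*\xi\mu\|_M\leq\|\nu*\rho\|_q\leq\|\nu\|_q,\qquad\|\nu\|_q^q\lesssim S_M.
\]
Use Theorem \ref{inverse} with $\delta=(q-1-\beta)\sigma/(6q)$ and $D_0$ large. If its hypothesis fails, then $\|\nu*\rho\|_q^q\leq2^{-\beta M-q\eps_1M+o(M)}$, which suffices. Otherwise we obtain $X$ and $Y$, and we translate $\hat\nu$ along with $\nu$. Let $\mathcal S$ be the set of $i$ with $R_i\geq2^{(1-\delta)D}$. Properties 2 and 3 give $2^{(\sigma-\delta)M}\leq|Y|\leq2^{D|\mathcal S|}$.

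Write $3I$ for the arc concentric with $I$ and three times as long, or for the whole circle if that is shorter. For $I\in\D_j$, with $J$ running over the intervals of $\D_{j+D}$ inside $I$, we have
\begin{equation}\label{local}
\sum_J\hat\nu(3J)\leq3\hat\nu(3I),\qquad\sum_J\hat\nu(3J)^q\lesssim S_D\,\hat\nu(3I)^q.
\end{equation}
The first bound is clear. For the second, consider the words $w\in W_j$ for which the image of $T_wF$ meets some $3J$. These images have diameter at most $|I|/2$, so they lie in $3I$, and the words have total mass at most $\hat\nu(3I)$. By \eqref{basic}, the $w$th piece alone gives a sum $O(\mu[w]^qS_D)$, and Minkowski's inequality completes the estimate.

Let $a_i$ be the average of $\log\hat\nu(3I)$ over the intervals $I\in\D_{iD}$ meeting $X$, so that $a_0=0$. Since $X$ is uniform, $a_{i+1}-a_i$ is the average over these $I$ of the average of $\log(\hat\nu(3J)/\hat\nu(3I))$ over the $R_i$ intervals $J\subset I$ meeting $X$. Jensen's inequality and \eqref{local} give two bounds:
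\[
\log R_i+q(a_{i+1}-a_i)\leq\min\{\log S_D+O(1),\ q\log3-(q-1)\log R_i\}.
\]
If $D_0$ is large, the first is at most $-(\beta-\delta)D$, and for $i\in\mathcal S$ the second is at most $-(q-1-q\delta)D$. Summing over $i$,
\[
\log|X|+qa_l\leq-\beta M-(q-1-\beta)(\sigma-\delta)M+q\delta M.
\]
By property 1, $\nu(x)\leq2^{1+a_l}$ on $X$, and so
\[
\log\|\nu\|_q^q\leq q\delta M+q+\log|X|+qa_l\leq-\beta M-(q-1-\beta)\sigma M+3q\delta M+q.
\]
By the choice of $\delta$, this also suffices.
\end{proof}

\begin{proof}[Proof of Lemma \ref{keyestimate}]
Apply Lemma \ref{flatten} with $\sigma'=\sigma/(4q)$ to obtain $\eps$, and put $\eta=\min\{1/2,\eps/q\}$. Let $M$ be one of the large integers provided by that lemma. Implied constants below do not depend on $M$.

\emph{One block of scales.} For a probability measure $\rho$ on $2^{-M}\Z\cap[0,1)$, let $\tilde\rho$ be the measure with atoms $\rho(z)^{1-\eta}$. We claim that
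\begin{equation}\label{block}
\|\tilde\rho*\xi\mu\|_M^q\lesssim2^{-(\beta-\eta\sigma/2)M}.
\end{equation}
The part of $\tilde\rho$ where $\rho(z)\geq2^{-\sigma'M}$ has mass at most $2^{\eta\sigma'M}$. It contributes $O(2^{\eta\sigma M/4}S_M)$, which is acceptable. The remaining part has mass at most $2^{\eta M}$, by H\"older's inequality. After division by $2^{\eta M}$ its atoms are at most $2^{-\sigma'M}$. By Lemma \ref{flatten} it contributes at most $2^{q\eta M}2^{-(\beta+\eps)M}\leq2^{-\beta M}$. This proves \eqref{block}.

\emph{Freezing the linear part.} Since $y\mapsto y^{1-\eta}$ is subadditive, $Z_k^{1/q}$ is subadditive in $\theta$. We may therefore split the family into $O(4^M)$ parts, at a cost independent of $k$. So assume that $|\xi_u-\xi_0|\leq2^{-M}$ for all $u$, where $\xi_0$ is one of the $\xi_u$.

\emph{The induction.} We compare $Z_{j+M}$ with $Z_j$. Write each word of $W_{j+M}$ as $wv$ with $w\in W_j$. For every $u$ and every $y\in T_vF$,
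\[
\big|f_u(x_{wv})-f_u(x_w)-\langle A_w^T\xi_0,y\rangle\big|\leq2\cdot2^{-j-M},
\]
because $T_wy\in T_{wv}F$ and $|A_w^T(\xi_u-\xi_0)|\leq2^{-j-M}$. Let $J,J'\in\D_{j+M}$, and write $z_{J'}$ for the left endpoint of $J'$. If $f_u(x_{wv})\in J$ and $f_u(x_w)\in J'$, it follows that
\begin{equation}\label{hit}
z_{J'}+\langle A_w^T\xi_0,y\rangle\in7J\qquad\text{for all }y\in T_vF.
\end{equation}
By subadditivity, $\theta_{wv}(J)^{1-\eta}$ is at most the sum of $\theta_w(J')^{1-\eta}$ over the $J'$ satisfying \eqref{hit}. Multiply by $\mu[wv]\lesssim\mu[w]\mu[v]$ and sum over $v$. For fixed $w$ the sets $T_vF$ are disjoint, so
\begin{align*}
\sum_v\mu[wv]\theta_{wv}(J)^{1-\eta}&\lesssim\mu[w]\sum_{J'}\theta_w(J')^{1-\eta}\,\mu\{y:z_{J'}+\langle A_w^T\xi_0,y\rangle\in7J\}\\
&=\mu[w]\sum_{I\in\D_j}\theta_w(I)^{1-\eta}\,\nu_{w,I}(7J).
\end{align*}
Here intervals with $\theta_w(I)=0$ are omitted, and
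\[
\nu_{w,I}=\bigg(\sum_{J'\subset I}\Big(\frac{\theta_w(J')}{\theta_w(I)}\Big)^{1-\eta}\delta_{z_{J'}}\bigg)*(A_w^T\xi_0)\mu .
\]
After translation and rescaling by $2^j$, this measure has the form in \eqref{block}, with $\xi=2^jA_w^T\xi_0$. It is supported within $2^{-j}$ of $I$, so for each $J$ only boundedly many $I$ contribute. Minkowski's inequality and \eqref{block} now give
\begin{align*}
Z_{j+M}&\lesssim\sum_{I\in\D_j}\sum_{J\in\D_{j+M}}\Big(\sum_{w\in W_j}\mu[w]\theta_w(I)^{1-\eta}\nu_{w,I}(7J)\Big)^q\\
&\leq\sum_{I\in\D_j}\Big(\sum_{w\in W_j}\mu[w]\theta_w(I)^{1-\eta}\Big)^q\max_w\sum_J\nu_{w,I}(7J)^q\ \lesssim\ 2^{-(\beta-\eta\sigma/2)M}Z_j.
\end{align*}
Fix $M$ so large that the implied constant is at most $2^{\eta\sigma M/2}$. Then $Z_{j+M}\leq2^{-(\beta-\eta\sigma)M}Z_j$ for all $j$. Since $Z_j\lesssim2^M$ for $j<M$, iteration proves the lemma.
\end{proof}

\end{document}
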